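\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{mainht}[theorem]{Main Homotopy Theorem}
\newtheorem{lifting}[theorem]{Lifting Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Rational Homotopy Types and the Lifting of Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Schlessinger--Stasheff classification of rational
homotopy types with a given cohomology algebra, both as the orbits of a
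pro-unipotent group on a conical variety and as the path components of a
differential graded coalgebra. The proof has one inductive construction, which
lifts a free resolution from an associated graded algebra to a filtered one.
Applied to an algebra filtered by its truncations, it gives the existence of the
Halperin--Stasheff model. Applied to a homotopy fibre product, it gives
uniqueness. That homotopic perturbations lie in one orbit then follows without
solving a differential equation.
\end{abstract}

\tableofcontents

\section{Introduction}

When a differential graded commutative algebra (dgca) is filtered by its
truncations, the associated graded algebra differs from the cohomology only by
an acyclic ideal. We take this degeneration as the starting point for the
classification, due to Schlessinger and Stasheff \cite{SS}, of rational homotopy
types with a given cohomology algebra. The classification follows from a single
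lemma, used twice: once to show that every homotopy type is a perturbation of
the formal one, and once to decide when two perturbations give the same type.

We work over $\Q$, although the algebra is valid over any field of characteristic
zero. Dgca's are unital, have differentials of degree $+1$, and are
non-negatively graded (except for the algebra $A(L)$ of \S\ref{S:paths}).

\subsection{Background}

Fix a graded commutative algebra $\HH$ of finite type with $\HH^0=\Q$ and
$\HH^1=0$. A {\bf marked} dgca is a dgca $A$ with an algebra isomorphism
$i:\HH\to H(A)$. A {\bf marked map} $u:(A,i)\to(A',i')$ is a dgca map with
$H(u)\,i=i'$; it is necessarily a quasi-isomorphism. The classes of the
equivalence relation generated by marked maps are the {\bf marked homotopy
types}, called augmented homotopy types in \cite{SS}.

Spaces enter only through Sullivan's theorem \cite{Su,BG}: polynomial forms give
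a contravariant equivalence, compatible with cohomology, between the rational
homotopy category of simply connected spaces of finite type and the homotopy
category of dgca's whose cohomology is simply connected and of finite type.
Marked homotopy types are therefore the rational homotopy types of pairs
$(X,\,i:\HH\cong H^*(X;\Q))$. We prove the following results of
\cite[1.1 and 1.2]{SS}.

\begin{main}\label{T:main}
There are a conical affine variety $V$ over $\Q$, in general of infinite
dimension, and a pro-unipotent algebraic group $G$ acting on it, whose orbits are
in bijection with the marked homotopy types.
\end{main}

\begin{corollary}\label{C:main}
The group $\Aut\HH$ acts on $V/G$, and $\Aut\HH\backslash V/G$ is the set of
rational homotopy types with cohomology algebra isomorphic to $\HH$.
\end{corollary}

\subsection{The controlling dg Lie algebra}

The variety and the group are those of \cite{SS}. Let $(R,d)\to\HH$ be any
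bigraded free resolution, minimal or not, and let $L$ be the dg Lie algebra of
derivations of $R$ that lower weight (see \S\ref{S:models}). Then
\[
V=\{p\in L^1\mid (d+p)^2=0\},\qquad G=\exp L^0 ,
\]
and the bijection sends $p$ to the dgca $(R,d+p)$. Write $\hat C(L)$ and $A(L)$
for the Chevalley--Eilenberg coalgebra and algebra of $L$. The second form of the
classification \cite[1.3 and 4.1]{SS} reads as follows.

\begin{mainht}\label{T:mainht}
The marked homotopy types are in bijection with the path components of
$\hat C(L)$, and also with the homotopy classes of dga maps $A(L)\to\Q$.
\end{mainht}

\subsection{Outline}

In \S\ref{S:models} we define $V$ and $G$. In \S\ref{S:lift} we prove the Lifting
Lemma and deduce the Main Theorem, and in \S\ref{S:paths} we deduce the Main
Homotopy Theorem. In \S\ref{S:finite} we show that $V$ and $G$ can be taken finite
dimensional when $\HH$ is. The algebraic proofs use only long exact sequences,
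the K\"unneth formula, and the series for $\exp$ and $\log$.

The proof in \cite{SS} has two substantial parts. The first is quoted from
Halperin and Stasheff \cite[Theorem 4.4]{HS}: filtered models exist, and they are
unique up to an isomorphism with identity leading term. The second turns a
homotopy of perturbations into such an isomorphism, by solving a differential
equation with an infinite product of exponentials. Here existence and uniqueness
are both instances of Lemma \ref{L:lift}. The second part is not needed, because a
homotopy is itself a dgca that maps to its two ends.

Orbit descriptions were also found by Lemaire and Sigrist \cite{LS} and by
F\'elix \cite{Fe}; Blanc \cite{Bl} gives a survey. One can work instead with
Quillen models, as do Tanr\'e \cite{Tan} and F\'elix, Fuentes and Murillo
\cite{FFM}, or with $C_\infty$-structures on $\HH$, as do Kadeishvili \cite{Ka}
and L\^e \cite{Le}. Those arguments rest on the existence and uniqueness of
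minimal Lie or $C_\infty$ models and on the equivalence of their homotopy theory
with that of spaces or dgca's. A further comparison is then needed to reach the
Lie algebra $L$ above. We use none of this. Nor do we use or reprove the other
general results of \cite{SS}, namely the transfer of the classification to the
derivations of the Lie model of $\HH$, and the agreement of homotopy with gauge
equivalence in an arbitrary complete dg Lie algebra (for which see also
\cite{Gu}).

The ingredients of our argument are old. Perturbing a resolution one generator at
a time is the idea of \cite{HS}. Halperin and Tanr\'e \cite{HT} extended it to
filtered dgca's, and theirs is the work closest to Lemma \ref{L:lift}; see
\cite{Sa} for another variant. The truncation filtration is Deligne's canonical
filtration \cite{De}. Our inductive step is the usual mapping cone argument, and
deriving uniqueness from existence by means of a path object is a standard
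device; Cirici and Guill\'en \cite[\S2]{CG} use both to lift maps of filtered
dgca's. What we add is a form of the lemma in which the leading term is
prescribed in an arbitrary quotient by an acyclic ideal. This lets the
construction that produces the perturbations produce the isomorphisms between
them as well.

\section{Models and their perturbations}\label{S:models}

\subsection{Bigraded models}\label{S:bigraded}

Besides its degree, we give $\HH^n$ a second grading, the {\bf weight}, also equal
to $n$.

\begin{definition}
A {\bf bigraded model} of $\HH$ is a weight preserving quasi-isomorphism of
dgca's $\rho:(R,d)\to(\HH,0)$ of the following kind. The algebra $R=SZ$ is free
graded commutative on a space $Z$ graded by degree and by weight, and $d$
preserves weight. The space $Z$ is finite dimensional in each weight, and each
generator satisfies $0\le\text{degree}\le\text{weight}$ and $\text{weight}\ge1$.
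\end{definition}

Weight minus degree is the resolution degree. We write $R_w$ for the part of
weight $w$, $R_w^n$ for its part of degree $n$, and
$F_wR=\bigoplus_{v\le w}R_v$. Note that $\rho$ is onto, that $R_w$ has cohomology
only in degree $w$, and that $F_wR$ vanishes in degrees above $w$.

The Tate--J\'ozefiak resolution \cite{Tate,Jo} and the quadratic model
$A(L(\HH))$ of \cite{SS} are both bigraded models. The first is built as follows.
Suppose the generators of weight less than $w$ have been chosen, all of degree at
least $2$. The weight $w$ part $C$ of the algebra they generate is a finite
dimensional complex, lying in degrees from $4$ to $w$. Adjoin cocycles of degree
$w$ that map to a basis of the cokernel of $H(C)\to\HH^w$. Adjoin also
generators, sent to $0$ by $\rho$, whose differentials represent a basis of the
kernel. Then $\rho$ is a quasi-isomorphism in weight $w$.

From now on $(R,d)$ is an arbitrary bigraded model.

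\subsection{The variety and the group}

Say that a linear operator on $R$ {\bf lowers weight} if it maps each $F_wR$ into
$F_{w-1}R$. Such an operator is locally nilpotent.

\begin{definition}
Let $L$ be the graded Lie algebra of derivations of $R$ that lower weight, with
differential $[d,\ ]$. A {\bf perturbation} is an element of
$V=\{p\in L^1\mid(d+p)^2=0\}$, and $R(p)$ denotes the dgca $(R,d+p)$. Let $G$ be
the set of endomorphisms $g$ of the graded algebra $R$ such that $g-1$ lowers
weight.
\end{definition}

By local nilpotence of $g-1$, the set $G$ is a group. It acts on $V$ by
\[
d+g\cdot p=g\,(d+p)\,g^{-1}.
\]
The subalgebra $R_{(m)}$ generated by $F_mR$ is preserved by $d$, $L$ and $G$.
Define $L_{(m)}$, $V_{(m)}$ and $G_{(m)}$ as above, with $R_{(m)}$ in place of
$R$.

\begin{proposition}\label{P:cone}
The set $V$ is the inverse limit of the finite dimensional affine cones
$V_{(m)}$. The group $G$ equals $\exp L^0$ and is the inverse limit of the
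unipotent algebraic groups $G_{(m)}$. The action is the limit of algebraic
actions of $G_{(m)}$ on $V_{(m)}$.
\end{proposition}

\begin{proof}
Since $R$ is the union of the $R_{(m)}$, the objects $L$, $V$, $G$ are the
inverse limits under restriction. Both $L_{(m)}$ and $G_{(m)}$ act faithfully on
the finite dimensional space $F_mR$. In particular $L_{(m)}$ is finite
dimensional.

Write $p=\sum_{k\ge1}p_k$, where $p_k$ decreases weight by exactly $k$. The
equations of $V_{(m)}$ are
\[
[d,p_k]+\sum_{i+j=k}p_ip_j=0\qquad(k\ge1).
\]
They are homogeneous when the coordinates of $p_k$ are given weight $k$. So
$V_{(m)}$ is a cone for the scaling $p\mapsto\sum\lambda^kp_k$.

The group $G_{(m)}$ consists of the degree preserving unitriangular matrices on
$F_mR$ that satisfy the polynomial conditions $g1=1$ and $g(xy)=g(x)g(y)$, for
$x,y$ of total weight at most $m$. It is therefore unipotent algebraic, and its
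action by conjugation is polynomial.

Finally, $\exp L^0\subset G$. Conversely, let $g\in G$ and $\theta=\log g$. The
identity $e^{t\theta}(xy)=e^{t\theta}(x)\,e^{t\theta}(y)$ is polynomial in $t$ and
holds for all positive integers $t$, hence identically. Its linear term shows
that $\theta\in L^0$.
\end{proof}

\subsection{Filtrations and the marking of a perturbation}

A {\bf filtration} of a complex $T$ will mean a chain of subcomplexes
$0=F_{-1}T\subset F_0T\subset\cdots$ with union $T$. For a dgca we also require
$1\in F_0T$ and $F_vT\cdot F_wT\subset F_{v+w}T$. Then
$\gr T=\bigoplus F_wT/F_{w-1}T$ is a dgca graded by weight. For example, $R(p)$ is
filtered, with $\gr R(p)=(R,d)$. Induction and the five lemma give:
\begin{quote}
$(*)$ A filtered chain map that is a quasi-isomorphism on $\gr_v$ for all $v\le w$
is a quasi-isomorphism on $F_w$. If this holds for all $w$, the map is a
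quasi-isomorphism.
\end{quote}

\begin{lemma}\label{L:mark}
Every $x\in R^n_n$ is a cocycle of $R(p)$, and $i_p(\rho x)=[x]$ defines a
marking of $R(p)$. Each $g\in G$ is a marked isomorphism $R(p)\to R(g\cdot p)$.
\end{lemma}

\begin{proof}
The element $x$ is a cocycle because $F_nR$ vanishes in degree $n+1$. Consider
\[
\HH^n\xleftarrow{\ \rho\ }H^n(R_n)\longleftarrow H^n(F_nR(p))
\longrightarrow H^n(R(p)).
\]
The middle arrow is bijective because $F_{n-1}R$ vanishes in degrees $\ge n$. The
right arrow is bijective because $R_w$ has no cohomology in degrees $n-1$ and $n$
when $w>n$. The resulting isomorphism is $i_p$, and it is multiplicative because
$\rho$ is. Lastly $gx=x$, since $gx-x$ has degree $n$ and lies in $F_{n-1}R$.
\end{proof}

\section{Lifting a resolution: the Main Theorem}\label{S:lift}

\subsection{The Lifting Lemma}

\begin{lifting}\label{L:lift}
Let $T$ be a filtered dgca, and let
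\[
R\xrightarrow{\ f\ }B\xleftarrow{\ \sigma\ }\gr T
\]
be quasi-isomorphisms of weight graded dgca's, with $\sigma$ onto. Then there are
a perturbation $p$ and a filtered dgca map $\pi:R(p)\to T$ such that
$\sigma\circ\gr\pi=f$.
\end{lifting}

\begin{proof}
Write $\delta$ for the differential of $T$ and $\sigma_w$ for the surjection
$F_wT\to\gr_wT\to B_w$. Order a bihomogeneous basis of $Z$ by increasing weight
and, within each weight, by decreasing degree. We define the derivation $D=d+p$
and the algebra map $\pi$ on one generator at a time, so that $D^2=0$,
$\pi D=\delta\pi$, and
\[
Dx-dx\in F_{v-1}R,\qquad \pi x\in F_vT,\qquad \sigma_v\pi x=fx
\qquad\text{for $x$ of weight $v$.}
\]
It suffices to check these conditions on generators.

Let $z$ be the next generator, of weight $w$. The subalgebra on which $D$ and
$\pi$ are already defined contains $F_{w-1}R$ and $dz$. Put $N=\ker\sigma_w$.
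Both of the maps
\[
(F_{w-1}R,D)\xrightarrow{\ \pi\ }F_{w-1}T\hookrightarrow N
\]
are quasi-isomorphisms. For the first, use $(*)$ and the equation
$\sigma\circ\gr\pi=f$ in weights below $w$. For the second, the quotient is the
weight $w$ part of the acyclic complex $\ker\sigma$.

Choose $y\in F_wT$, of the same degree as $z$, with $\sigma_wy=fz$. The trial
values $Dz=dz$ and $\pi z=y$ leave the errors
\[
a=D(dz)\in F_{w-1}R,\qquad b=\pi(dz)-\delta y\in N,
\]
which satisfy $Da=0$ and $\pi a=\delta b$. Since $\pi:F_{w-1}R\to N$ is injective
on cohomology, $a=Dx$ for some $x\in F_{w-1}R$. Then $b-\pi x$ is a cocycle of
$N$. Since $\pi$ is also onto on cohomology, we may change $x$ by a cocycle so
that $b-\pi x=\delta y'$ with $y'\in N$. Set
\[
Dz=dz-x,\qquad \pi z=y+y'.
\]
Then $D^2z=a-Dx=0$, $\ \pi Dz=\delta y+b-\pi x=\delta\pi z$, and
$\sigma_w\pi z=fz$.
\end{proof}

\subsection{Existence and uniqueness of the filtered model}

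Let $\Omega=\Q[t,dt]$ be the dgca of polynomial forms on the interval. Its
cohomology is $\Q$. For dgca maps
$X\xrightarrow{\alpha}Y\xleftarrow{\beta}X'$, the {\bf homotopy fibre product} is
the dgca
\[
P(X,Y,X')=\{(x,\gamma,x')\in X\times(\Omega\otimes Y)\times X'\mid
\gamma(0)=\alpha x,\ \gamma(1)=\beta x'\}.
\]
The same formula makes sense for complexes. Let $K\subset\Omega$ be the kernel of
evaluation at the two ends. Subtracting $(1-t)\alpha x+t\beta x'$ from $\gamma$
identifies $P(X,Y,X')$ with $X\oplus(K\otimes Y)\oplus X'$, naturally as a graded
vector space. Hence $P$ is an exact functor of the diagram of complexes.

\begin{theorem}\label{T:orbit}
For each marked dgca $(A,i)$, the perturbations $p$ that admit a marked map
$R(p)\to A$ form exactly one orbit of $G$.
\end{theorem}

\begin{proof}
Filter $A$ by its truncations,
\[
F_wA=A^{<w}\oplus\{\text{cocycles of degree }w\}.
\]
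Then $\gr_wA$ is the two term complex
$A^{w-1}/\text{cocycles}\hookrightarrow\{\text{cocycles of degree }w\}$. Sending a
cocycle $c$ of degree $w$ to $i^{-1}[c]$, and the other term to $0$, gives a
surjective quasi-isomorphism of dgca's $\varepsilon:\gr A\to\HH$.

Every dgca map $\pi:R(p)\to A$ is filtered, since $F_wR$ vanishes above degree $w$
and consists of cocycles in degree $w$. Moreover
\begin{equation}\label{E:marked}
\pi\text{ is marked}\iff\varepsilon\circ\gr\pi=\rho .
\end{equation}
Indeed, on $R^n_w$ with $n<w$ both $\varepsilon\circ\gr\pi$ and $\rho$ vanish,
while on $R^n_n$ their equality says that $H(\pi)\,i_p=i$.

{\bf Existence.} Apply the Lifting Lemma to
$R\xrightarrow{\rho}\HH\xleftarrow{\varepsilon}\gr A$. By \eqref{E:marked} this
gives a marked map $R(p)\to A$. By Lemma \ref{L:mark}, every point in the orbit of
$p$ admits one too.

{\bf Uniqueness.} Given marked maps $R(p)\to A\leftarrow R(q)$, let
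\[
T=P(R(p),A,R(q)),\qquad F_wT=P(F_wR(p),F_wA,F_wR(q)).
\]
By exactness, $\gr T=P(R,\gr A,R)$. Let $B=P(R,\HH,R)$, formed with $\rho$ on both
sides, and consider
\[
R\xrightarrow{\ f\ }B\xleftarrow{\ \sigma\ }\gr T,\qquad
f(x)=(x,\rho x,x),\qquad \sigma=P(1,\varepsilon,1).
\]
The map $\sigma$ is defined because of \eqref{E:marked}. It is onto, with acyclic
kernel $K\otimes\ker\varepsilon$. The projection $B\to\Omega\otimes\HH$ is onto,
with acyclic kernel $\ker\rho\times\ker\rho$, and its composite with $f$ is the
quasi-isomorphism $R\to\HH\subset\Omega\otimes\HH$. So $f$ is a quasi-isomorphism
too.

The Lifting Lemma now gives a perturbation $r$ and a filtered dgca map
$(g,h,g'):R(r)\to T$. The outer components of the equation
$\sigma\circ\gr(g,h,g')=f$ say that $\gr g=\gr g'=1$. Thus $g$ and $g'$ lie in
$G$. As they are chain maps from $R(r)$ to $R(p)$ and $R(q)$, we have
$p=g\cdot r$ and $q=g'\cdot r$.
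\end{proof}

The middle component $h$ is a homotopy between the two resulting maps
$R(r)\to A$, so the homotopy asserted in \cite[Theorem 4.4]{HS} is obtained at the
same time.

\subsection{Proof of the Main Theorem}

Proposition \ref{P:cone} gives the assertions about $V$ and $G$. By Lemma
\ref{L:mark}, $p\mapsto(R(p),i_p)$ defines a map from $V/G$ to the set of marked
homotopy types. Let $c(A)$ be the orbit given by Theorem \ref{T:orbit}. If
$A\to A'$ is a marked map, composing with it shows that $c(A)=c(A')$. So $c$
depends only on the marked homotopy type. The identity of $R(p)$ shows that
$c(R(p))$ is the orbit of $p$, and by definition $A$ has the marked type of $R(p)$
for $p\in c(A)$. The two maps are therefore mutually inverse. \qed

\begin{proof}[Proof of Corollary \ref{C:main}]
Let $a\in\Aut\HH$ act on marked types by $(A,i)\mapsto(A,ia^{-1})$. A marking can
be transported along any chain of quasi-isomorphisms, and two markings of one dgca
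differ by an element of $\Aut\HH$. So the orbits are the unmarked types.
\end{proof}

This is the action used in \cite{SS}. Indeed, let $\bar a$ be a weight preserving
automorphism of $(R,d)$ with $\rho\bar a=a\rho$. Then $\bar a$ is a marked
isomorphism from $(R(p),i_pa^{-1})$ to $R(\bar ap\bar a^{-1})$.

\section{Paths of perturbations: the Main Homotopy Theorem}\label{S:paths}

\subsection{Points and paths}

\begin{definition}
A {\bf path} is a pair of series $\eta(t)=\sum y_kt^k$ and $\zeta(t)=\sum z_kt^k$,
with $y_k\in L^1$ and $z_k\in L^0$, which take polynomial values on each element
of $R$ and satisfy
\begin{equation}\label{E:path}
(d+\eta)^2=0,\qquad \frac{d\eta}{dt}+[d+\eta,\zeta]=0 .
\end{equation}
It joins $\eta(0)$ to $\eta(1)$. The path is {\bf filtered} if $y_k$ and $z_k$
lower weight by amounts that tend to infinity with $k$.
\end{definition}

The equations \eqref{E:path} are the two components of the Maurer--Cartan equation
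for $\eta-dt\,\zeta$. Both notions of homotopy in Theorem \ref{T:mainht} are
expressed by them, as we now recall.

The coalgebra $\hat C(L)$ is the completed cofree commutative coalgebra on the
shift $sL$. A dg coalgebra map into it is determined by its projection to $L$,
which is subject only to the Maurer--Cartan equation. So its points
$\Q\to\hat C(L)$ are the classifying maps $1\mapsto\exp(sp)$ with $p\in V$. The
interval coalgebra $J$ has as its dual the forms with coefficients in $\Q[[t]]$,
and a filtered homotopy $J\to\hat C(L)$ is a filtered path; this is how the
definition is written out in \cite[\S4.1]{SS}. The path components of $\hat C(L)$
are thus the classes of $V$ under filtered paths.

For $A(L)$ we take continuous polynomial cochains, $A(L)=\varinjlim A(L_{(m)})$.
Here $A(L_{(m)})$ is free on the shifted dual of $L_{(m)}$, and its differential is
such that dga maps to a dgca $E$ are the Maurer--Cartan elements of
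$E\otimes L_{(m)}$. (This universal property is the one used in \cite[\S7]{SS}.)
Taking $E=\Q$ and $E=\Omega$, we see that the maps $A(L)\to\Q$ are the points of
$V$, and the homotopies $A(L)\to\Omega$ are the paths.

\subsection{Proof of the Main Homotopy Theorem}

In view of the Main Theorem, it remains to prove the following.

\begin{theorem}
For $p,q\in V$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $p$ and $q$ lie in the same orbit of $G$;
\item[(b)] a filtered path joins $p$ to $q$;
\item[(c)] a path joins $p$ to $q$;
\item[(d)] $R(p)$ and $R(q)$ have the same marked homotopy type.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Write $q=e^\theta\cdot p$ with $\theta\in L^0$. Take
$\eta(t)=e^{t\theta}\cdot p$ and $\zeta=\theta$. Then
$d\eta/dt=[\theta,d+\eta]$, so \eqref{E:path} holds. For $k\ge1$ the coefficient
$y_k=(\ad\theta)^k(d+p)/k!$ lowers weight by at least $k$.

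(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d). On $\Omega\otimes R$ consider the derivation
$D=d_\Omega+d+\eta-dt\,\zeta$. We have
\[
D^2=(d+\eta)^2+dt\Bigl(\frac{d\eta}{dt}+[d+\eta,\zeta]\Bigr)=0,
\]
and evaluation at the ends gives dgca maps
\[
R(p)\xleftarrow{\ e_0\ }(\Omega\otimes R,D)\xrightarrow{\ e_1\ }R(q).
\]
Filter the middle term by $\Omega\otimes F_wR$. Its associated graded is
$(\Omega\otimes R,\,d_\Omega+d)$, so $e_0$ and $e_1$ are quasi-isomorphisms by
$(*)$. An element $x\in R^n_n$ is killed by $d$, $y_k$ and $z_k$, because degree
never exceeds weight. Hence $1\otimes x$ is a $D$-cocycle, and both evaluations
send it to $x$. It follows that $H(e_0)^{-1}i_p=H(e_1)^{-1}i_q$. For this marking
of the middle term, $e_0$ and $e_1$ are marked maps.

(d)$\Rightarrow$(a) is part of the Main Theorem.
\end{proof}

\begin{remark}
One may also start from a filtered model of $\HH$ whose differential $d+p_0$ does
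not preserve weight, $p_0$ being a perturbation of a bigraded model. Translation
by $p_0$ identifies its perturbations, orbits and paths with those above, so the
classification is the same. The finiteness of $Z$ was used only to describe $V$
and $G$ by finite dimensional varieties and to define $A(L)$.
\end{remark}

\section{Finite dimensional cohomology}\label{S:finite}

In the model constructed in \S\ref{S:bigraded}, a generator of degree $n$ has
weight at most $2n-2$. This is clear for the cocycle generators. It follows by
induction for the others, whose differentials are decomposable of degree $n+1$.
For that model the next result therefore applies with $m=2N$, and gives a finite
dimensional variety and group in the Main Theorem.

\begin{proposition}
Suppose that $\HH^n=0$ for $n>N$, and that all generators of weight greater than
$m$ have degree at least $N$. Then restriction $V/G\to V_{(m)}/G_{(m)}$ is a
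bijection.
\end{proposition}

\begin{proof}
With any perturbed differential, $F_{w-1}R$ has no cohomology above degree $N$,
since its graded pieces have none. We go through the generators $z$ of weight
$w>m$ in the order used in Lemma \ref{L:lift}.

To extend a perturbed differential $D$ from $R_{(m)}$ to $R$, note that $D(dz)$ is
a cocycle of $F_{w-1}R$ of degree greater than $N$. Write it as $Dx$ with
$x\in F_{w-1}R$, and set $Dz=dz-x$. This proves surjectivity.

Now let $D$ and $D'$ be perturbed differentials on $R$, and let $g\in G_{(m)}$
satisfy $gD=D'g$ on $R_{(m)}$. To extend $g$, note that $g(Dz)-D'z$ is a
$D'$-cocycle of $F_{w-1}R$ of degree greater than $N$. Write it as $D'x$ with
$x\in F_{w-1}R$, and set $gz=z+x$. This proves injectivity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} D. Blanc, \emph{Moduli spaces of homotopy theory},
arXiv:math/0410080.

\bibitem{BG} A. K. Bousfield and V. K. A. M. Gugenheim, \emph{On PL de Rham theory
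and rational homotopy type}, Mem. Amer. Math. Soc. 8 (1976), no. 179.

\bibitem{CG} J. Cirici and F. Guill\'en, \emph{$E_1$-formality of complex algebraic
varieties}, arXiv:1212.3955.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40
(1971), 5--57.

\bibitem{Fe} Y. F\'elix, \emph{D\'enombrement des types de $k$-homotopie. Th\'eorie
de la d\'eformation}, M\'em. Soc. Math. France (N.S.) 3 (1980).

\bibitem{FFM} Y. F\'elix, M. Fuentes and A. Murillo, \emph{Realization of Lie
algebras of derivations and moduli spaces of some rational homotopy types},
arXiv:2206.14124.

\bibitem{Gu} A. Guan, \emph{Gauge equivalence for complete $L_\infty$-algebras},
arXiv:1807.11932.

\bibitem{HS} S. Halperin and J. Stasheff, \emph{Obstructions to homotopy
equivalences}, Adv. Math. 32 (1979), 233--279.

\bibitem{HT} S. Halperin and D. Tanr\'e, \emph{Homotopie filtr\'ee et fibr\'es
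$C^\infty$}, Illinois J. Math. 34 (1990), 284--324.

\bibitem{Jo} T. J\'ozefiak, \emph{Tate resolutions for commutative graded algebras
over a local ring}, Fund. Math. 74 (1972), 209--231.

\bibitem{Ka} T. Kadeishvili, \emph{Cohomology $C_\infty$-algebra and rational
homotopy type}, arXiv:0811.1655.

\bibitem{Le} H. V. L\^e, \emph{Minimal unital cyclic $C_\infty$-algebras and the
real and rational homotopy type of closed manifolds}, arXiv:2603.01219.

\bibitem{LS} J.-M. Lemaire and F. Sigrist, \emph{D\'enombrement des types
d'homotopie rationnelle}, C. R. Acad. Sci. Paris S\'er. A 287 (1978), 109--112.

\bibitem{Sa} S. Saneblidze, \emph{Filtered Hirsch algebras}, arXiv:0707.2165.

\bibitem{SS} M. Schlessinger and J. Stasheff, \emph{Deformation theory and rational
homotopy type}, arXiv:1211.1647.

\bibitem{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ.
Math. IH\'ES 47 (1977), 269--331.

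\bibitem{Tan} D. Tanr\'e, \emph{Homotopie rationnelle: mod\`eles de Chen, Quillen,
Sullivan}, Lecture Notes in Math. 1025, Springer, 1983.

\bibitem{Tate} J. Tate, \emph{Homology of Noetherian rings and local rings},
Illinois J. Math. 1 (1957), 14--27.

\end{thebibliography}

\end{document}
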